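\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Square functions and discrepancy]{Square functions and the $L^p$ discrepancy of arbitrary planar convex bodies for $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $N^\epsilon$, the least $L^p$ discrepancy of $N$ points with respect to the similar copies of an arbitrary planar convex body, for $4/3\le p\le2$. For $p=2$ the order is $N^{1/4}$ for every body, by a theorem of Beck. For $p<2$ it depends on the body, through the $L^p$ mean of the areas of its caps of depth $N^{-1/2}$. The lower bound comes from a square function estimate for cones over convex polygons which is uniform in the polygon.
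\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^2$ be a convex body, that is, a compact convex set with nonempty interior, and let $P$ be a set of $N$ points in $\T^2=\R^2/\Z^2$. The discrepancy function of $P$ is
\[
D_P(x,t,\theta)=\#\big((P+\Z^2)\cap(x+t\theta K)\big)-Nt^2|K|,
\]
where $(x,t,\theta)\in\T^2\times[0,1]\times SO(2)$. We give this space its uniform probability measure and put
\[
\Delta_p(K,N)=\inf_{\#P=N}\|D_P\|_p .
\]
A basic problem in the theory of irregularities of distribution is to find the order of $\Delta_p(K,N)$.

For $p=2$ the answer does not depend on $K$. After the work of Schmidt \cite{Sch} on discs and rotated rectangles, Beck \cite{Beck} proved that $\Delta_2(K,N)\gtrsim N^{1/4}$ for every convex body; see also Montgomery \cite[Chapter 6]{Mon}. Square grids attain this order, by the method of Kendall \cite{Ken} and an estimate of Podkorytov \cite{Pod}.

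Below $p=2$ the shape matters. Beck and Chen \cite{BC} found point sets whose $L^1$ discrepancy with respect to a polygon is $O(\log^2N)$. Brandolini, Colzani and Travaglini \cite{BCT} computed the $L^p$ discrepancy of grids for polygons, and Brandolini, Rigoli and Travaglini \cite{BRT} studied bodies whose behaviour lies between that of a polygon and that of a disc. These results concern particular point sets. The arguments of Beck and Montgomery, and their refinements in \cite{BT,Ber}, apply to all point sets, but they rest on Parseval's identity and give no lower bound for $p<2$.

To state our first result, define for $\omega\in S^1$ and $\delta>0$ the cap
\[
K(\omega,\delta)=\Big\{y\in K:\ y\cdot\omega\ge\max_{z\in K}z\cdot\omega-\delta\Big\}.
\]
Let $A(\omega,\delta)$ be its area, and let $A_p(\delta)=\|A(\cdot,\delta)\|_{L^p(S^1)}$.

\begin{thm}\label{thm:main}
Let $K\subset\R^2$ be any convex body and let $4/3\le p\le2$. For all $\epsilon>0$ and $N\ge2$,
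\[
c_{K,\epsilon}\,N^{1-\epsilon}A_p(N^{-1/2})\le\Delta_p(K,N)\le C_K\,N(\log N)^2A_p(N^{-1/2}).
\]
\end{thm}

No regularity of $\partial K$ is assumed. The lower bound is the main point. Regard the dilation $t$ as time. At frequency $\sqrt N$ the function $D_P$ is then a superposition of waves, one for each cap, and the velocity of each wave is a point of its cap. We select caps of one size, build a test function from the corresponding waves, and estimate it in $L^4$. As in the approach of Mockenhaupt, Seeger and Sogge \cite{MSS} to local smoothing, this takes a square function estimate, a Kakeya type estimate and C\'ordoba's angular square function \cite{Cor}. Since $K$ is arbitrary, we need the square function estimate of Guth, Wang and Zhang \cite{GWZ} for cones with no smoothness or curvature. Finally, averaging over rotations gains the proportion of directions that the selected caps occupy, and this produces $A_p$.

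Theorem \ref{thm:main} gives the following orders.

\begin{cor}\label{cor}
Let $4/3\le p<2$.

\emph{(i)} If $K$ is a polygon, then $\Delta_p(K,N)=N^{\frac12-\frac1{2p}+o(1)}$.

\emph{(ii)} If $\partial K$ contains a $C^2$ arc which is not a segment, then $\Delta_p(K,N)=N^{\frac14+o(1)}$.

\emph{(iii)} For every $\kappa\in[\frac12-\frac1{2p},\frac14]$ there is a convex body with $\Delta_p(K,N)=N^{\kappa+o(1)}$.
\end{cor}

We do not determine the order for $p<4/3$. Both halves of the proof stop at $4/3$: the square function estimate fails beyond $L^4$, and the series that bounds the discrepancy of a grid starts to grow like a power.

Our second result concerns balls in higher dimensions. Here $D_P(x,t)$ is defined in the same way on $\T^d\times[0,1]$, with $K$ the unit ball.

\begin{thm}\label{thm:ball}
Let $d\ge3$, $p\ge2d/(d+1)$ and $\epsilon>0$. Every set $P$ of $N$ points in $\T^d$ satisfies
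\[
\|D_P\|_p\ge c_{d,\epsilon}N^{\frac12-\frac1{2d}-\epsilon}.
\]
If $P$ is $cN^{-1/d}$-separated, this holds for all $p\ge1$, with a constant that also depends on $c$.
\end{thm}

Grids show that the exponent cannot be raised when $p\le2$. Theorem \ref{thm:ball} is a short deduction from OpenAI's recent local smoothing theorem, which we take from the exposition \cite{Wang}. Theorem \ref{thm:main} does not depend on that theorem.

We write $e(s)=e^{2\pi is}$ and define Fourier transforms with this character. The spectrum of a function is the support of its Fourier transform. The notation $X\lesssim Y$ means $X\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$. In Section \ref{sec:sq} the implicit constants are absolute. Afterwards they may depend on $K$, $d$ and $\epsilon$.

\section{A square function estimate}\label{sec:sq}

In this section we prove the following theorem, and then a Kakeya type estimate to go with it.

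\begin{thm}\label{thm:sq}
Let $\Lambda\ge2$ and let $v_1,\dots,v_n$ be points of the unit disc. Let $F_j$ be Schwartz functions on $\R^2\times\R$ with spectra in
\[
\Theta_j=\{(\xi,\tau):\ |\xi|\le\Lambda,\ |\tau-v_j\cdot\xi|\le1,\ (v_j-v_k)\cdot\xi\ge1\text{ for all }k\ne j\}.
\]
Then, with $C_\epsilon$ depending only on $\epsilon>0$,
\[
\Big\|\sum_jF_j\Big\|_4\le C_\epsilon\Lambda^\epsilon\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_4 .
\]
\end{thm}

A regular polygon corresponds to the circular cone, and we follow the scheme of \cite{GWZ}. We truncate the cone so that it looks like a cylinder at the coarsest scale, and pass to further scales by orthogonality and Plancherel's theorem. The cylinder is handled by the biorthogonality argument of Fefferman and C\'ordoba, which Seeger and Ziesler \cite{SZ} extended to general convex curves.

\subsection{}
Fix $0<\epsilon<1$. Let $L$ be a large number depending on $\epsilon$, and put $H=L^{10/\epsilon}$. We may assume $n\ge2$, so that $|\xi|\ge1/2$ on each $\Theta_j$. Take a smooth partition of unity in $\xi$ with $O((LH)^2\log\Lambda)$ terms, each adapted to a disc $|\xi-\xi_0|\le|\xi_0|/(LH)$. These multipliers have kernels bounded in $L^1$, so they increase the square function norm by at most a constant factor. We may therefore add to the definition of $\Theta_j$ the condition
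\begin{equation}\label{trunc}
|\lambda(\xi)-1|\le(LH)^{-1},
\end{equation}
where $\lambda$ is a fixed linear form. Discard the indices for which $\Theta_j$ is now empty.

Each $v_j$ is at distance at least $1/\Lambda$ from the convex hull of the others. So the $v_j$ are the vertices of a convex polygon, and any three of them span a triangle of area at least $\Lambda^{-2}/2$. Each $v_j$ is the unique maximizer of $v_k\cdot\xi$ at some point $\xi$ of the line $\lambda=1$. Number the $v_j$ in the order of these points on the line, which is also their order around the polygon. A \emph{run} of an index set $J$ is a set of consecutive elements of $J$. For each $\xi$ the sequence $v_j\cdot\xi$ has at most three monotone pieces. Hence, for every interval $I\subset\R$,
\begin{equation}\label{three}
\{j\in J:\ v_j\cdot\xi\in I\}\text{ is a union of at most three runs.}
\end{equation}

Let $Z_J$ be the convex hull of $\{v_j:j\in J\}$. Write $F_J=\sum_{j\in J}F_j$ and $S_J=(\sum_{j\in J}|F_j|^2)^{1/2}$, and define
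\begin{gather*}
U(J,R)=\{(\xi,\tau):\ |\tau-v_j\cdot\xi|\le R\text{ for all }j\in J\},\\
E(g;J,R)=\int_{U(J,R)}|\hat g|^2 .
\end{gather*}
Let $B(\alpha,R)$ be the least constant $B\ge1$ such that
\[
E(|F_J|^2;J,R)\le B\|S_J\|_4^4
\]
whenever $|Z_J|\le\alpha$ and $\supp\hat F_j\subset\Theta_j$. Clearly $B\le n^2$. The spectrum of $|F_J|^2$ lies in $U(J,5\Lambda)$, so it suffices to show that
\begin{equation}\label{goal}
B(\pi,5\Lambda)\le C_\epsilon\Lambda^{3\epsilon}.
\end{equation}

\subsection{}
The first lemma is a form of Wiener's positivity principle.

\begin{lem}\label{lem:wiener}
If $\#J\ge3$, $M\ge1$ and $0\le g\le g'$ are integrable, then $E(g;J,MR)\lesssim M^3E(g';J,R)$.
\end{lem}

\begin{proof}
The set $U(J,R)$ is a symmetric convex body. After a linear change of variables it lies between the balls of radii $1$ and $2$. Insert a Gaussian in the integral defining $E$. With $Q$ running over the unit lattice cubes, we get
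\[
E(g;J,MR)\lesssim M^3\iint g(z)g(z')e^{-M^2|z-z'|^2}dz\,dz'\lesssim M^3\sum_Q\Big(\int_Qg'\Big)^2 .
\]
Choose a Schwartz function $\phi\ge0$ with spectrum in the unit ball and $\phi\ge1$ on the ball of radius $2$. The last sum is at most $\iint g'(z)g'(z')\phi(z-z')\,dz\,dz'\lesssim E(g';J,R)$.
\end{proof}

\begin{lem}\label{lem:env}
Let $|Z_J|\le\alpha$, and let $J$ be partitioned into successive runs $J_1,\dots,J_m$. Put $G_a=F_{J_a}$ and $g=\sum_a|G_a|^2$. Suppose that, for every $a$, the part of the spectrum of $|G_a|^2$ in a set $Y$ is contained in $U(J_a,R')$. Then
\[
\int_Y|\hat g|^2\lesssim(\log2m)^2B(\alpha,R')\|S_J\|_4^4 .
\]
\end{lem}

\begin{proof}
For a dyadic interval $I\subset\{1,\dots,m\}$ let $J_I=\bigcup_{a\in I}J_a$ and $g_I=\sum_{a\in I}|G_a|^2$. Fix $\zeta\in Y$. Only those $a$ with $\zeta\in U(J_a,R')$ contribute to $\hat g(\zeta)$. By \eqref{three} they form at most three intervals, and hence a disjoint union of $O(\log2m)$ dyadic intervals. Therefore
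\[
\int_Y|\hat g|^2\lesssim\log(2m)\sum_IE(g_I;J_I,R').
\]
The function $g_I$ is the average of $|\sum_{a\in I}\pm G_a|^2$ over all choices of signs. By convexity, $E(g_I;J_I,R')\le B(\alpha,R')\|S_{J_I}\|_4^4$. Finally, $\sum_IS_{J_I}^4\lesssim\log(2m)S_J^4$ pointwise.
\end{proof}

\subsection{}
We now prove that, for $R\ge L$,
\begin{equation}\label{rec}
B(\alpha,R)\le C(\log H)^6B(\alpha,CR/L)+CL^3B(CH^{-1/2}\alpha,R),
\end{equation}
where $C\ge1$ is absolute. Let $|Z_J|\le\alpha$. We may assume $\#J\ge3$.

An affine map $v\mapsto Tv+b$, together with the linear map $(\xi,\tau)\mapsto(T^{-t}\xi,\tau+b\cdot T^{-t}\xi)$, preserves $\tau-v_j\cdot\xi$ and $(v_j-v_k)\cdot\xi$. It preserves \eqref{trunc} with a new linear form, and it multiplies $E$ and $\|S_J\|_4^4$ by the same factor. By John's theorem we may thus work in coordinates in which $Z_J$ lies between the discs of radii $1/2$ and $1$ about the origin. Then $|\xi|\le4R$ on $U(J,R)$. Put $\eta=R/L\ge1$.

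Split every $F_j$ by one smooth multiplier into parts with $|\xi|\ge HR$ and $|\xi|\le2HR$. By Lemma \ref{lem:wiener} and Minkowski's inequality we may treat the two parts separately.

\emph{High frequencies.} Suppose that $|\xi|\ge HR$ on all the spectra. Partition $J$ into $O(L)$ runs $J_a$ with $\diam Z_{J_a}\le1/L$, and put $G_a=F_{J_a}$. Let $\Phi_a\subset S^1$ be the arc of outer normals to $Z_J$ at the vertices of $J_a$. These arcs have disjoint interiors, and $\xi/|\xi|\in\Phi_a$ on the spectrum of $G_a$.

Call $J_a$ \emph{flat} if $|\Phi_a|\le H^{-1/2}$. In that case $|Z_{J_a}|\lesssim H^{-1/2}|Z_J|$. We have $|\sum_{\rm flat}G_a|^2\lesssim L\sum_{\rm flat}|G_a|^2$ and $U(J,R)\subset U(J_a,R)$. So, by Lemma \ref{lem:wiener}, the contribution of the flat runs is bounded by the second term of \eqref{rec}.

Divide the other runs into three classes so that cyclic neighbours among them belong to different classes. Two arcs in one class are $H^{-1/2}$-separated. The corresponding frequencies $\xi$ are then at distance $\gtrsim H^{1/2}R$, which exceeds $4R$. So, within a class, the Fourier transforms of $|\sum G_a|^2$ and $\sum|G_a|^2$ agree on $U(J,R)$.

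Let $(\xi,\tau)=(\xi_1,\tau_1)-(\xi_2,\tau_2)\in U(J,R)$, where the two terms belong to $\Theta_j$ and $\Theta_{j'}$ with $j,j'\in J_a$. The definition of these sets gives
\[
v_{j'}\cdot\xi\le v_j\cdot\xi_1-v_{j'}\cdot\xi_2\le v_j\cdot\xi .
\]
Hence $|\tau-v_k\cdot\xi|\le4R/L+2\le6\eta$ for every $k\in J_a$. We apply Lemma \ref{lem:env} to each class, with the other functions set to zero, $Y=U(J,R)$ and $R'=6\eta$. The result is bounded by the first term of \eqref{rec}.

\emph{Low frequencies.} Suppose that $|\xi|\le2HR$ on all the spectra. Parametrize the line $\lambda=1$ as $\xi(s)=\xi_*+su$, with $|u|=1$ and $\xi_*\perp u$, so that the slopes $b_j=v_j\cdot u$ increase with $j$. Let $h(s)=\max_{j\in J}v_j\cdot\xi(s)$. Let $I_j$ be the interval, possibly empty, of those $|s|\le3HR$ for which the maximum is attained at $j$. By \eqref{trunc} we have $|\xi-\xi/\lambda(\xi)|\lesssim\eta$. So each point of the spectrum of $F_j$ is within $O(\eta)$ of $(\xi(s),h(s))$ for some $s\in I_j$.

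Define the \emph{length} of a run to be $\sum|I_j|$ and its \emph{turn} to be $\max b_j-\min b_j$. Partition $J$ greedily into maximal runs $J_a$ whose length times turn is at most $\eta$, and put $G_a=F_{J_a}$. For the union of two successive runs this product exceeds $\eta$. By the Cauchy--Schwarz inequality there are $O((LH)^{1/2})$ runs. If $s,s'$ belong to intervals of one run and $k$ is in that run, then $|h(s)-h(s')-b_k(s-s')|\le\eta$. So the whole spectrum of $|G_a|^2$ lies in $U(J_a,C\eta)$.

For $s\in I_j$ and $s'\in I_k$ put
\[
d(s,k)=h(s)-v_k\cdot\xi(s)=\int_s^{s'}(b_k-h'(r))\,dr\ge0 .
\]
Suppose that $m$ disjoint pairs of successive runs lie strictly between $j$ and $k$. Number them starting from $k$, and let $\beta_i$ and $\gamma_i$ be their lengths and turns. Then
\[
d(s,k)\ge\sum_{i\le m}\beta_i\sum_{i'<i}\gamma_{i'}\ge\eta\sum_{i\le m}\gamma_i^{-1}\sum_{i'<i}\gamma_{i'} .
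\]
If $d(s,k)\lesssim\eta$, the partial sums of the $\gamma_i$ must at least double at all but $O(1)$ steps. They lie between $(6LH)^{-1}$ and $2$, so $m\lesssim\log H$. We therefore divide the runs into $O(\log H)$ residue classes of the index $a$. Within one class, $d(s,k)\lesssim\eta$ forces $j$ and $k$ to be in the same run.

Suppose that $\zeta_1+\zeta_2=\zeta_3+\zeta_4$, where $\zeta_i$ is in the spectrum of $F_{j_i}$ and all four runs are in one class. Take the corresponding $s_i\in I_{j_i}$. After relabelling, $j_3\le j_4$, $j_1\le j_2$ and $s_1\le s_3$. Since $s_2-s_4=s_3-s_1+O(\eta)$,
\begin{align*}
O(\eta)&=h(s_1)+h(s_2)-h(s_3)-h(s_4)\\
&=d(s_1,j_3)+d(s_2,j_4)+(b_{j_4}-b_{j_3})(s_3-s_1)+O(\eta).
\end{align*}
The three main terms are nonnegative. So $j_1,j_3$ are in the same run, and so are $j_2,j_4$. Expanding the fourth power in each class, we obtain
\[
E(|F_J|^2;J,R)\le\|F_J\|_4^4\lesssim(\log H)^4\Big\|\sum_a|G_a|^2\Big\|_2^2 .
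\]
Lemma \ref{lem:env} with $Y=\R^3$ finishes the proof of \eqref{rec}.

\subsection{}
It remains to iterate. If $\alpha<\Lambda^{-2}/2$, then $\#J\le2$ and $B(\alpha,R)\le4$. If $j\ne k$, then $(v_j-v_k)\cdot\xi\ge2$ on the spectrum of $F_j\overline{F_k}$, so this spectrum misses $U(J,1/2)$. Thus $B(\alpha,1/2)=1$, and Lemma \ref{lem:wiener} gives $B(\alpha,R)\lesssim L^3$ for $R\le L$.

Choose $L$ so large that
\[
C(\log H)^6(C/L)^\epsilon+CL^3(CH^{-1/2})^\epsilon\le1 .
\]
This is possible because $H=L^{10/\epsilon}$. By \eqref{rec} and induction on $\alpha R$,
\[
B(\alpha,R)\le C_\epsilon(\Lambda^2\alpha R)^\epsilon\qquad\text{for }R\ge1,\ \alpha\ge\Lambda^{-2}H^{-1}.
\]
This gives \eqref{goal} and proves Theorem \ref{thm:sq}.

\subsection{}
The Kakeya type estimate follows from \eqref{three} in a similar way.

\begin{lem}\label{lem:kak}
Let $v_1,\dots,v_n$ be distinct points of a closed convex curve, and let $g_j\ge0$ belong to $L^2(\T^2)$. For every $T>0$,
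\[
\frac1T\int_{-T}^T\Big\|\sum_jg_j(\cdot+tv_j)\Big\|_2^2dt\lesssim(\log2n)^2\Big\|\sum_jg_j\Big\|_2^2 .
\]
\end{lem}

\begin{proof}
By dilating the curve we may take $T=1$. Number the points in order. The Fourier transform of $1_{[0,1/4]}$ does not vanish on $[-1,1]$, so Plancherel's theorem gives Gallagher's inequality
\[
\int_{-1}^1\Big|\sum_jc_je(ts_j)\Big|^2dt\lesssim\int_0^{1/4}\sum_{m\in\Z}\Big|\sum_{j:\,0\le s_j-s-m/4<1/4}c_j\Big|^2ds .
\]
Take $s_j=k\cdot v_j$ and $c_j=\hat g_j(k)$. As in \eqref{three}, each inner index set is a disjoint union of $O(\log2n)$ dyadic intervals $I$. The index sets for different $m$ are disjoint. So the right side is $\lesssim\log(2n)\sum_I|\sum_{j\in I}\hat g_j(k)|^2$. Sum over $k\in\Z^2$ and use $\sum_I(\sum_{j\in I}g_j)^2\lesssim\log(2n)(\sum_jg_j)^2$.
\end{proof}

\section{Caps of a convex body}\label{sec:caps}

In this section we collect the facts about $K$ that will be used. Let $\delta_0$ be the inradius of $K$, and let $\ell(\omega,\delta)=\diam K(\omega,\delta)$. For each $\omega$ fix a point $v(\omega)\in K$ maximizing $v\cdot\omega$. The \emph{depth} of $y\in K$ is $\omega\cdot(v(\omega)-y)$. Let $\gamma_\omega(s)$ be the length of the chord at depth $s$. This function is concave on its support.

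Contracting towards $v(\omega)$ shows that, for $M\ge1$ and $y\in K$,
\begin{gather}
A(\omega,M\delta)\le M^2A(\omega,\delta),\qquad\ell(\omega,M\delta)\le M\ell(\omega,\delta),\label{doub}\\
|y-v(\omega)|\le\ell(\omega,\delta)\big(1+\delta^{-1}\omega\cdot(v(\omega)-y)\big).\label{far}
\end{gather}

\begin{lem}\label{lem:caps}
\emph{(i)} If $\delta\le\delta_0$, then $\ell(\omega,\delta)\ge\delta$ and $A(\omega,\delta)\sim\delta\ell(\omega,\delta)\sim\delta\gamma_\omega(\delta)$.

\emph{(ii)} If $|\omega'-\omega|\le\delta/(4\ell(\omega,\delta))$, then $K(\omega,\delta/3)\subset K(\omega',\delta)\subset K(\omega,2\delta)$.

\emph{(iii)} For any $y\in K$ and $\delta,\ell>0$, the set $\{\omega:y\in K(\omega,\delta),\ \ell(\omega,\delta)\ge\ell\}$ is covered by $O(1)$ arcs of length $\delta/\ell$.
\end{lem}

\begin{proof}
(i) The first inequality is clear. Joining a point of the cap to the incentre shows that it is within $O(\delta)$ of the chord at depth $\delta$. By concavity, $\gamma_\omega(\delta)\gtrsim\delta$. Hence $\ell(\omega,\delta)\sim\gamma_\omega(\delta)$. Also $\delta\gamma_\omega(\delta)/2\le A(\omega,\delta)\le\delta\ell(\omega,\delta)$.

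(ii) By \eqref{far}, a point of depth $s$ for $\omega$ has depth between $3s/4-\delta/4$ and $5s/4+\delta/2$ for $\omega'$.

(iii) Let $\omega$ be in the set. Choose $z\in K(\omega,\delta)$ with $|z-y|\ge\ell/2$, and put $u=(z-y)/|z-y|$. Then $|\omega\cdot u|\le2\delta/\ell$, and $\omega'\cdot u\le2\delta/\ell$ for every $\omega'$ in the set. Suppose that a quarter circle contains $\omega$ and two more elements, one on each side of $\omega$ and both at angles at least $10\delta/\ell$ from it. Then $|\omega^\perp\cdot u|\ge0.9$. So one of the two satisfies $\omega'\cdot u\ge0.9\sin(10\delta/\ell)-2\delta/\ell>2\delta/\ell$, a contradiction. Thus a $10\delta/\ell$-separated subset has at most $8$ elements.
\end{proof}

The next lemma is a local version of Podkorytov's mean square estimate \cite{Pod}, with a logarithmic loss.

\begin{lem}\label{lem:decay}
For $1\le p\le2$, $\delta\le\delta_0$ and $M\ge1$,
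\[
A_p(\delta/M)\lesssim M^{-3/2}(\log2M)^{1/2}A_p(\delta).
\]
\end{lem}

\begin{proof}
Fix $\omega_0$, and put $\ell=\ell(\omega_0,\delta)$ and $\delta'=\delta/M$. Let $I$ be the arc $|\omega-\omega_0|\le\delta/(4\ell)$. By Lemma \ref{lem:caps}(ii) and \eqref{doub}, on $I$ we have $A(\omega,\delta)\sim\delta\ell$ and $\ell/(3M)\le\ell(\omega,\delta')\le2\ell$.

Let $I'$ be the part of $I$ where $\ell'\le\ell(\omega,\delta')<2\ell'$. The caps $K(\omega,\delta')$ with $\omega\in I'$ lie in $K(\omega_0,2\delta)$, within $\delta'$ of its boundary. That region has area $O(\delta'\ell)$. By Fubini's theorem and Lemma \ref{lem:caps}(iii),
\[
|I'|\,\delta'\ell'\lesssim\int_{I'}A(\omega,\delta')\,d\omega\lesssim\delta'\ell\cdot\delta'/\ell' .
\]
Hence $\int_{I'}A(\omega,\delta')^2d\omega\lesssim\delta'^3\ell\sim M^{-3}|I|(\delta\ell)^2$. Sum over the $O(\log2M)$ dyadic values of $\ell'$ and apply H\"older's inequality on $I$. Finally, cover the circle by such arcs with overlap at most two.
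\end{proof}

Fix a nonzero $w\in C_c^\infty(1/2,1)$ with $w\ge0$, and let $W=\hat w$. For $\sigma\in\R$ and $v=v(\omega)$ define
\begin{align}
m_{\omega,\sigma}(\xi)&=\int w(t)\,e(t\sigma-t\xi\cdot v)\int_Ke(t\xi\cdot y)\,dy\,dt\label{mult}\\
&=\int_KW(\xi\cdot(v-y)-\sigma)\,dy .\notag
\end{align}
Lower bounds for dilation averages of $\hat1_K$ in terms of chords appear in \cite{BT,Ber}. We need the following version, which isolates one cap.

\begin{lem}\label{lem:mult}
There are $\Lambda_0,C_0,c_0>0$, depending only on $K$, with the following property. Let $\Lambda\ge\Lambda_0$, $\omega\in S^1$, $\delta=1/\Lambda$ and $\ell=\ell(\omega,\delta)$, and put
\[
\xi(a,b)=\Lambda(1+a)\omega+b\ell^{-1}\omega^\perp,\qquad|a|,|b|\le1/4 .
\]
Then, for $y\in K$,
\begin{equation}\label{margin}
\xi(a,b)\cdot(v(\omega)-y)\ge\tfrac12\Lambda\omega\cdot(v(\omega)-y)-\tfrac14 .
\end{equation}
Moreover, there is $|\sigma|\le C_0$ such that $(\delta\ell)^{-1}m_{\omega,\sigma}(\xi(a,b))$ has modulus at least $c_0$ for $|a|,|b|\le c_0$, and each of its derivatives in $(a,b)$ is $O(1)$.
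\end{lem}

\begin{proof}
Put $r=\Lambda\omega\cdot(v(\omega)-y)$. By \eqref{far}, $|\ell^{-1}\omega^\perp\cdot(v(\omega)-y)|\le1+r$, and \eqref{margin} follows. Since $W$ is a Schwartz function, each derivative of $m_{\omega,\sigma}(\xi(a,b))$ is, for bounded $\sigma$, at most a constant times $\int_K(1+r)^{-3}dy$. By \eqref{doub} this is $O(\delta\ell)$. So it suffices to find a bounded $\sigma$ with $|m_{\omega,\sigma}(\Lambda\omega)|\gtrsim\delta\ell$.

Let $\Gamma(r)=\gamma_\omega(\delta r)/\gamma_\omega(\delta)$, so that
\[
m_{\omega,\sigma}(\Lambda\omega)=\delta\gamma_\omega(\delta)\int_0^\infty\Gamma(r)W(r-\sigma)\,dr .
\]
By concavity, $0\le\Gamma(r)\le\max(2,r)$, and $\Gamma(r)\ge r$ on $[0,1]$. If the assertion failed, a weak limit of such functions would be a nonzero function $\Gamma$ of at most linear growth, supported in $[0,\infty)$, with $\int\Gamma(r)W(r-\sigma)\,dr=0$ for all $\sigma$. Then $\hat\Gamma$ would vanish on an interval. But $\hat\Gamma$ is the boundary value of a function holomorphic in a half-plane, so the reflection principle would give $\Gamma=0$.
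\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For a finite measure $\nu$ on $\T^2$ let $D_\nu(x,t,\theta)$ be the mass that its periodic extension gives to $x+t\theta K$. The Fourier coefficients of $D_\nu$ in $x$ are
\begin{equation}\label{coef}
\hat\nu(k)\,t^2\int_Ke(tk\cdot\theta y)\,dy .
\end{equation}
We have $D_P=D_\nu$ for $\nu=\sum_{y\in P}\delta_y-N\,dx$. The lower bound will follow from the next proposition, which is proved in Sections \ref{s:sel}--\ref{s:norm}.

\begin{prop}\label{prop}
There is $c_1=c_1(K)>0$ with the following property. Let $\Lambda\ge\Lambda_0$, and let $u$ be a trigonometric polynomial with spectrum in $\big||k|-\Lambda\big|\le c_1\Lambda/2$. Then, for $4/3\le p\le2$,
\[
A_p(1/\Lambda)\,\|u\|_1\lesssim\Lambda^\epsilon\|D_u\|_p .
\]
\end{prop}

\subsection{}\label{s:sel}
We first select the caps. Put $\delta=1/\Lambda$. By pigeonholing there is $\ell\in[\delta,\diam K]$ such that $\Omega=\{\omega:\ell\le\ell(\omega,\delta)<2\ell\}$ satisfies
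\begin{equation}\label{pig}
A_p(\delta)\lesssim(\log\Lambda)\,\delta\ell\,|\Omega|^{1/p}.
\end{equation}
Put $\rho=\delta/\ell$ and $C_1=2C_0+10$. A maximal $\rho$-separated subset of $\Omega$ has $\gtrsim|\Omega|/\rho$ elements. Join two of its elements $\omega,\omega'$ if $v(\omega')\in K(\omega,C_1\delta)$. By Lemma \ref{lem:caps}(iii), for each $\omega'$ this happens for $O(1)$ elements $\omega$. The graph thus has bounded average degree, and so it has an independent set of proportional size. We obtain $\rho$-separated directions $\omega_1,\dots,\omega_n\in\Omega$, with $n\gtrsim|\Omega|/\rho$, whose points $v_j=v(\omega_j)$ satisfy
\begin{equation}\label{sep}
\Lambda\omega_j\cdot(v_j-v_i)>C_1\qquad(i\ne j).
\end{equation}
Let $\sigma_j$ be given by Lemma \ref{lem:mult} for $\omega_j$, and write $m_j=m_{\omega_j,\sigma_j}$.

\subsection{}
Next we build the test function. Applying a smooth annular multiplier to the sign of $u$, we find $f$ with spectrum in $\big||k|-\Lambda\big|\le c_1\Lambda$ such that
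\[
\|f\|_\infty\lesssim1,\qquad\int u\bar f=\|u\|_1 .
\]
Divide the plane into $Q=\lceil2\pi/(c_1\rho)\rceil$ equal sectors, with central directions $e_a$, whose boundaries contain no nonzero lattice point. Let $f=\sum_af_a$ be the corresponding decomposition of the spectrum. C\'ordoba \cite{Cor} proved that the square function formed with $Q$ equal sectors has norm $O((\log Q)^C)$ on $L^4(\R^2)$. Apply this to $f(x)\psi(\beta x)$, where $\psi$ is a Schwartz function with compact spectrum, and let $\beta\to0$. This gives
\begin{equation}\label{cordoba}
\Big\|\sum_a|f_a|^2\Big\|_2\lesssim(\log\Lambda)^C .
\end{equation}

Let $a(\theta,j)$ be the sector containing $\theta\omega_j$. For fixed $\theta$ these sectors are distinct. Each sector occurs among them for a set of $\theta$ of measure
\[
\varphi:=n/Q\gtrsim|\Omega| .
\]
Define $f_{\theta,j}$ and $G$ by
\begin{gather*}
\hat f_{\theta,j}(k)=\delta\ell\,\hat f_{a(\theta,j)}(k)\big/\,\overline{m_j(\theta^{-1}k)},\\
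G(x,t,\theta)=\sum_{j=1}^ne(-t\sigma_j)\,f_{\theta,j}(x+t\theta v_j).
\end{gather*}
If $k$ is in the spectrum of $f_{a(\theta,j)}$, then both coordinates of $\theta^{-1}k$ in Lemma \ref{lem:mult} for $\omega_j$ are $O(c_1)$. We choose $c_1$ so small that they are at most $c_0/2$. In particular the denominator does not vanish. By \eqref{mult} and \eqref{coef}, for each $\theta$,
\[
\iint D_u\,\overline G\,t^{-2}w(t)\,dx\,dt=\delta\ell\sum_j\int u\,\overline{f_{a(\theta,j)}} .
\]
Average in $\theta$ and use H\"older's inequality. With $q=p'\in[2,4]$ we get
\begin{equation}\label{dual}
\delta\ell\,\varphi\,\|u\|_1\lesssim\|D_u\|_p\|G\|_q .
\end{equation}

\subsection{}\label{s:norm}
We claim that
\begin{equation}\label{Gq}
\|G\|_q\lesssim\Lambda^\epsilon\varphi^{1/q}\qquad(2\le q\le4).
\end{equation}
Proposition \ref{prop} follows from \eqref{pig}, \eqref{dual} and \eqref{Gq}. Orthogonality gives $\|G\|_2^2\lesssim\varphi\|f\|_2^2$, so it is enough to treat $q=4$.

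By Lemma \ref{lem:mult}, the multiplier defining $f_{\theta,j}$ agrees, on the relevant spectrum, with a smooth bump adapted to a $\Lambda\times\ell^{-1}$ rectangle in the direction $\theta\omega_j$. This direction is within $\delta/\ell$ of $e_{a(\theta,j)}$. Hence $|f_{\theta,j}|^2\lesssim g_{a(\theta,j)}$, where
\[
g_a(x)=\int_{\R^2}|f_a(x+z_1\delta e_a+z_2\ell e_a^\perp)|^2(1+|z|)^{-10}dz .
\]
Write $z=r(\cos\vartheta,\sin\vartheta)$. For fixed $\vartheta$ the points $\delta\cos\vartheta\,e_a+\ell\sin\vartheta\,e_a^\perp$ lie on a circle. Apply Lemma \ref{lem:kak} with $r$ in place of $t$, on dyadic ranges of $r$. Together with \eqref{cordoba} this shows that $g=\sum_ag_a$ satisfies $\|g\|_2\lesssim(\log\Lambda)^C$.

Let $\chi$ be a Schwartz function with spectrum in $[-1,1]$ and $|\chi|\ge1$ on $[0,1]$. Consider the $j$th term of $\chi(t)G$. By \eqref{margin} and \eqref{sep}, its frequencies $(k,\tau)$ satisfy
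\[
|\tau-\theta v_j\cdot k|\le C_0+1,\qquad(\theta v_j-\theta v_i)\cdot k\ge C_0+4\quad(i\ne j).
\]
Multiply by $\psi(\beta x)$, with $\beta$ small, and dilate $x$ and $t$ by constants depending on $K$. Then Theorem \ref{thm:sq} applies. Letting $\beta\to0$ and using Lemma \ref{lem:kak}, we get for each $\theta$
\begin{align*}
\iint|G|^4dx\,dt&\lesssim\Lambda^\epsilon\int_\R|\chi(t)|^4\Big\|\sum_jg_{a(\theta,j)}(\cdot+t\theta v_j)\Big\|_2^2dt\\
&\lesssim\Lambda^{2\epsilon}\Big\|\sum_jg_{a(\theta,j)}\Big\|_2^2\le\Lambda^{2\epsilon}\int g\sum_jg_{a(\theta,j)} .
\end{align*}
The average in $\theta$ of the last integral is $\varphi\|g\|_2^2$. This proves \eqref{Gq}.

\subsection{}
The point set enters through the next lemma, which holds in every dimension.

\begin{lem}\label{lem:points}
Let $P\subset\T^d$ have $N\ge2$ points, let $\nu=\sum_{y\in P}\delta_y-N\,dx$, and fix $\Lambda_0\ge2$ and $0<c_1<1$. Then one of the following holds.

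\emph{(a)} $|\hat\nu(k)|\gtrsim N$ for some $0<|k|\le2\Lambda_0$.

\emph{(b)} There are $\Lambda_0\le\Lambda\lesssim N^{1/d}$ and a kernel $\phi$, with $\|\phi\|_1\lesssim1$ and spectrum in $\big||k|-\Lambda\big|\le c_1\Lambda/2$, such that $u=\nu*\phi$ satisfies $\|u\|_1\gtrsim N/\log N$. If $P$ is $cN^{-1/d}$-separated, then also $\|u\|_\infty\le C_cN$.
\end{lem}

\begin{proof}
Let $\Psi$ be a Schwartz function with compact spectrum and integral $1$. Let $\Psi_R$ be the periodization of $R^d\Psi(R\,\cdot)$, where $R=CN^{1/d}$. Remove from $\T^d$ the balls of volume $1/(2N)$ centred at the points of $P$. The remaining set has measure at least $1/2$. If $C$ is large, the integral of $\sum_{y\in P}|\Psi_R(\cdot-y)|$ over this set is at most $N/4$. Hence $\|\nu*\Psi_R\|_1\ge N/4$.

Now split $\nu*\Psi_R$ by a smooth partition of unity into a part with $|k|\le2\Lambda_0$ and $O(\log N)$ annular parts. The kernel of an annular part decays rapidly at the scale $1/\Lambda\gtrsim N^{-1/d}$, which gives the last assertion.
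\end{proof}

For fixed $k$, the factor multiplying $\hat\nu(k)$ in \eqref{coef} is not identically zero. So in case (a) we have $\|D_P\|_p\gtrsim N$. In case (b), $D_u$ is the convolution of $D_P$ with $\phi$ in $x$. Proposition \ref{prop} and \eqref{doub} then give
\[
\|D_P\|_p\gtrsim\|D_u\|_p\gtrsim N^{1-\epsilon}A_p(1/\Lambda)\gtrsim N^{1-\epsilon}A_p(N^{-1/2}).
\]
This is the lower bound in Theorem \ref{thm:main}.

\subsection{}
For the upper bound we use grids, as in \cite{Ken,BCT,BRT}. We need the known estimate
\begin{equation}\label{ft}
t^2|\hat1_K(tr\omega)|\lesssim A(\omega,1/r)+A(-\omega,1/r),\qquad0<t\le1 .
\end{equation}
By \eqref{doub} it suffices to check $t=1$. Then $4|\hat1_K(r\omega)|$ is at most the $L^1$ norm of the second difference of $\gamma_\omega$ with step $1/(2r)$. This difference has integral zero. By concavity it is nonpositive except within $1/(2r)$ of the two ends of the support of $\gamma_\omega$, and \eqref{ft} follows.

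Let $P$ be the grid with $m^2$ points, where $m\ge\max(2,1/\delta_0)$. Then $\hat\nu=m^2$ on $m\Z^2\setminus\{0\}$, and $\hat\nu=0$ elsewhere. Use Parseval's identity in $x$, together with $\ell^p\subset\ell^2$ for the frequencies $mk$ with $|k|\le m^2$. By \eqref{ft},
\[
\|D_P\|_p\lesssim m^2\Big(\sum_{0<|k|\le m^2}A_p\Big(\frac1{m|k|}\Big)^p\Big)^{1/p}+m^2\Big(\sum_{|k|>m^2}A_2\Big(\frac1{m|k|}\Big)^2\Big)^{1/2}.
\]
Since $3p/2\ge2$, Lemma \ref{lem:decay} bounds the first term by $Cm^2(\log m)^2A_p(1/m)$. The same lemma gives
\begin{equation}\label{A2}
A_2(\delta)\lesssim\delta^{3/2}(\log(2/\delta))^{1/2}\qquad(\delta\le1),
\end{equation}
so the second term is $O(1)$. Note that $m^2A_p(1/m)$ is nondecreasing in $m$, by \eqref{doub}, and hence is $\gtrsim1$. For general $N$, write $N$ as a sum of four squares and take a disjoint union of translated grids. This completes the proof of Theorem \ref{thm:main}.

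\subsection{}
We deduce Corollary \ref{cor}. For a polygon, $\ell(\omega,\delta)\sim\min(1,\delta/\vartheta)$, where $\vartheta$ is the angle from $\omega$ to the nearest normal of a side. So $A_p(\delta)\sim\delta^{1+1/p}$, which gives (i). In (ii) the curvature is positive on a subarc, and $A(\omega,\delta)\sim\delta^{3/2}$ on an arc of directions. Together with \eqref{A2} this gives (ii).

For (iii) we use bodies of the kind considered in \cite{BRT}. Let $\alpha>0$, and let $K\subset\mathbb C$ be the convex hull of $1$, $-1$, $-i$ and the points $\exp(ij^{-\alpha})$, $j\ge1$. Put $j_0=\delta^{-1/(2\alpha+2)}$. The sides with $j\ge j_0$ have length $O(\delta^{1/2})$. So $\ell(\omega,\delta)\lesssim\delta^{1/2}$ for $0\le\arg\omega\le j_0^{-\alpha}$, and $\ell(\omega,\delta)\sim\delta^{1/2}$ on a fixed proportion of this arc.

At a vertex with $j\lesssim j_0$ we have $\ell(\omega,\delta)\lesssim\min(j^{-\alpha-1},\delta/\vartheta)$, where $\vartheta$ is the angle from $\omega$ to the boundary of the normal cone. This vertex contributes $O(\delta j^{-(\alpha+1)(p-1)})$ to $\int\ell(\omega,\delta)^pd\omega$. The vertices $1,-1,-i$ contribute $\sim\delta$. Up to a logarithmic factor the integral is therefore $\delta+\delta^{p/2}j_0^{-\alpha}$, and
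\[
\kappa=\max\Big(\frac12-\frac1{2p},\ \frac14-\frac{\alpha}{4p(\alpha+1)}\Big).
\]
As $\alpha$ varies, this takes every value strictly between the exponents in (i) and (ii).

\section{Proof of Theorem \ref{thm:ball}}

Let $q=2d/(d-1)$, so that $q'=2d/(d+1)$. We use the following result.

\begin{thm}[OpenAI; see {\cite[Theorem 1.2]{Wang}}]\label{thm:ls}
Let $\beta\in C_c^\infty(\R^d\setminus\{0\})$ and $\Lambda\ge2$, and let $\beta_\Lambda$ be the Fourier multiplier with symbol $\beta(\xi/\Lambda)$. Then
\[
\|e^{\pm it\sqrt{-\Delta}}\beta_\Lambda f\|_{L^q(\R^d\times[1,2])}\le C_{d,\beta}(\log\Lambda)^{2/q}\|f\|_{L^q(\R^d)} .
\]
\end{thm}

By a dilation and the limiting argument used for \eqref{cordoba}, the same estimate holds on $\T^d\times[1/2,1]$.

Apply Lemma \ref{lem:points} with $c_1=1/2$ and $\Lambda_0$ large. Case (a) gives $\|D_P\|_1\gtrsim N$ as before. In case (b), choose $f$ with spectrum in $|k|\sim\Lambda$ such that $\|f\|_\infty\lesssim1$ and $\int u\bar f=\|u\|_1$. For the unit ball $K$ put
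\[
m(r)=\int_KW(r(1-y_1))\,dy=c_d\int_0^2\big(s(2-s)\big)^{\frac{d-1}2}W(rs)\,ds .
\]
The function $r^{(d+1)/2}m(r)$ is a symbol of order zero. As $r\to\infty$ it tends to a nonzero multiple of $\int_0^\infty s^{(d-1)/2}W(s)\,ds$, which in turn is a nonzero multiple of $\int t^{-(d+1)/2}w(t)\,dt>0$. So $1/m$ is a symbol of order $(d+1)/2$ for large $r$. Define
\[
G(x,t)=\sum_k\hat f(k)\,\overline{m(|k|)}^{\,-1}e(k\cdot x+t|k|).
\]
By Parseval's identity and Theorem \ref{thm:ls},
\[
\|u\|_1=\iint D_u\,\overline G\,t^{-d}w(t)\,dx\,dt\lesssim\Lambda^{\frac{d+1}2+\epsilon}\|D_u\|_{q'} .
\]
Hence
\begin{equation}\label{ballq}
\|D_P\|_{q'}\gtrsim\|D_u\|_{q'}\gtrsim N^{1-\epsilon}\Lambda^{-\frac{d+1}2}.
\end{equation}
Since $\Lambda\lesssim N^{1/d}$, this proves the first assertion.

If $P$ is separated, then $\|u\|_2\le C_cN$. The bound $t^d|\hat1_K(tk)|\lesssim|k|^{-(d+1)/2}$ for $t\le1$ gives $\|D_u\|_2\le C_cN\Lambda^{-(d+1)/2}$. By H\"older's inequality,
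\[
\|D_u\|_{q'}\le\|D_u\|_1^{1/d}\|D_u\|_2^{1-1/d}.
\]
Combining these two estimates with \eqref{ballq}, we obtain $\|D_P\|_1\gtrsim\|D_u\|_1\ge c'N^{1-d\epsilon}\Lambda^{-(d+1)/2}$, where $c'$ depends on $c$, $d$ and $\epsilon$. The second assertion follows.

\end{document}
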